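\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{nota}{\sc Notations}
\theoremstyle{remark}
\newtheorem{rmk}{\sc Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\itemt}{\item[$\triangleright$]}

\title{Algebraic operads are determined by their right modules}
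\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper reduces the homotopy classification of reduced differential graded operads to a problem of associative algebra. Over an algebraically closed field of characteristic zero, we show that two such operads of finite type are weakly equivalent as soon as their PROPs are equivalent as dg categories under the symmetric groups. No compatibility with the tensor product is required. Over any field of characteristic zero, such an operad is formal if and only if its PROP is a formal dg category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two basic problems in the homotopy theory of dg operads are to recognise when two operads are weakly equivalent and when an operad is formal. Le Grignou \cite{LG} turned both into existence problems for $\infty$-morphisms, to which obstruction theory applies. His theory runs parallel to those of Lef\`evre-Hasegawa \cite{LH} and Positselski \cite{Pos} for associative algebras, with trees and symmetric groups in place of words. We show that, for reduced operads, the two operadic problems are in fact instances of the associative ones.\\

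An operad $\PP$ generates a PROP, whose morphisms are forests of operations. If one forgets its tensor product, one is left with a dg category, that is, an associative dg algebra with several objects. For the commutative operad, this is the linear span of the category of finite sets and surjections. Modules over this category are the right $\PP$-modules \cite{KM}, and each partition $\lambda$ gives a free module $S_\lambda\circ\PP$. Much seems to be lost in this process. A partial composite of two operations has the form $\mu\circ(\nu\otimes Id\otimes\cdots\otimes Id)$, and this expression has no meaning without the tensor product. Our main result is that the homotopy type of the operad survives.

\begin{thm*}
Let $\PP$ and $\QQ$ be reduced dg operads of finite type over a field $\K$ of characteristic zero. Suppose that $\K$ is algebraically closed or that the operad $H\PP$ is finitely generated. The following assertions are equivalent.
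\begin{enumerate}
\item The dg operads $\PP$ and $\QQ$ are weakly equivalent.
\item Their PROPs are quasi-equivalent as dg categories, by an equivalence which induces the identity of the group algebras $\K[\mbs_n]$.
\item There is an equivalence between their derived dg categories of right modules which sends $S_\lambda\circ\PP$ to $S_\lambda\circ\QQ$ for every $\lambda$.
\end{enumerate}
\end{thm*}

\begin{thm*}
Over any field of characteristic zero, a reduced dg operad of finite type is formal if and only if its PROP is formal as a dg category.
\end{thm*}

The equivalences in (2) and (3) are not assumed to be monoidal, even on homology, and in general they are not. For instance, in the PROP of a free operad one may apply an automorphism of the generators to the root vertex of the morphisms with one output, and leave all other morphisms unchanged. So the first theorem already has content for operads with zero differential. In that case it is a reconstruction statement in the spirit of Gabriel \cite{Gab}.\\

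The closest earlier result is due to Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}, following the work of Saleh on formality \cite{Sal}. They prove that commutative dg algebras which are quasi-isomorphic as associative algebras are quasi-isomorphic. Our theorem lies one categorical level higher, where the whole monoidal structure is forgotten and not only its symmetry. We use their retraction argument. We also use the relation between right modules and derivations of free algebras, for which see \cite{SST}.

Two new ingredients are needed. The first one is a logarithm on the semi-direct product of $GL_d$ with a unipotent group, which is polynomial and invariant under conjugation. It replaces the Poincar\'e--Birkhoff--Witt retraction of \cite{CPRW}. The second one is a rigidity theorem. A linear equivalence may act differently at each partition, but near a large generic partition this dependence is unipotent up to a rescaling. We derive this from the first order term of the fusion matrix of $GL_d$.\\

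Let us mention the limits of these results. We do not treat equivalences which permute the partitions, nor operads with operations of arity zero or non trivial operations of arity one. If $\K$ is not algebraically closed and $H\PP$ is not finitely generated, we only deduce from (3) that all the arity truncations of $\PP$ and $\QQ$ are weakly equivalent.

\subsection*{Layout}
The first section translates the problem in terms of Lie algebras of derivations. The second one builds the logarithm. The third section proves the rigidity theorem. The fourth one combines these tools to prove the two theorems above.

\subsection*{Preliminaries}
\begin{itemize}
\itemt The ground field $\K$ has characteristic zero. We follow \cite{LV} for operads, and we leave Koszul signs implicit.
\itemt An operad $\PP$ is \emph{reduced} if $\PP(0)=0$ and $\PP(1)=\K$. It is \emph{of finite type} if each $H\PP(n)$ is finite dimensional. We denote by $\ov\PP$ its part of arity at least $2$, and by $\PP_{\leq n}$ its quotient by the arities greater than $n$.
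\itemt We set $V=\K^d$, with basis $(e_i)$, and $G=GL(V)$. Representations of $G$ are rational and carry a homological grading. We denote by $E_{ij}\in\gl(V)$ the matrix units, by $(\ep_i)$ the basis of the weight lattice $\Z^d$, and by $V_\lambda$ the irreducible representation of highest weight $\lambda$. We write $\ep_I=\sum_{i\in I}\ep_i$.
\itemt The \emph{size} of a weight $\alpha$ is $|\alpha|=\sum\alpha_i$. For a representation $A$, we denote by $A_\alpha$ its weight spaces and by $A_{\leq w}$ its quotient by the sizes greater than $w$. By the theory of $\mathfrak{sl}_2$, the map $E_{ij}$ is injective on $A_\alpha$ if $\alpha_j>\alpha_i$.
\itemt We denote by $A^\pol$ the largest polynomial subrepresentation of $A$, that is, the largest one whose weights have no negative entry.
\end{itemize}

\section{Right modules and derivations}

In this section, we describe a part of the category of right modules by means of a Lie algebra, and we show that this Lie algebra remembers the operad.

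\subsection{Linear equivalences}

For a partition $\lambda$, we denote by $S_\lambda$ both the irreducible $\mbs$-module and its Schur functor.

\begin{defin}[Linear equivalence]
For a reduced dg operad $\PP$, let $\AAA(\PP)$ be the dg category whose objects are the partitions and whose morphisms from $\mu$ to $\lambda$ are the maps of right modules $S_\mu\circ\PP\to S_\lambda\circ\PP$. Thus
\[
\AAA(\PP)(\mu,\lambda)=\hom_\mbs(S_\mu,S_\lambda\circ\PP)\ .
\]
Two operads $\PP$ and $\QQ$ are \emph{linearly equivalent} if $\AAA(\PP)$ and $\AAA(\QQ)$ are linked by a zig-zag of quasi-equivalences which fix the objects.
\end{defin}

Notice that $H\AAA(\PP)=\AAA(H\PP)$.

\begin{rmk}\label{rmk:conditions}
In the first theorem of the introduction, (1) clearly implies (2). Moreover, (2) implies (3), since $S_\lambda\circ\PP$ is the summand of a representable module cut out by an idempotent of $\K[\mbs_n]$. Finally, (3) implies linear equivalence. Indeed, it gives an isomorphism between $\AAA(\PP)$ and $\AAA(\QQ)$ in the homotopy category of dg categories \cite{Tab}. This isomorphism is represented by a dg functor out of a cofibrant resolution with the same objects. That functor fixes the objects, as they are pairwise non isomorphic.
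\end{rmk}

\subsection{Operators}

\begin{defin}[Operators]
Let $A$ and $A'$ be representations of $G$ and let $\Pi$ be a set of dominant weights. An \emph{operator} $F:A\rightsquigarrow A'$ on $\Pi$ is a family of $G$-maps
\[
F_\lambda:A\otimes V_\lambda\to A'\otimes V_\lambda\ ,\qquad \lambda\in\Pi\ .
\]
It is \emph{constant} if $F_\lambda=f\otimes Id$ for a single map $f$. It is \emph{triangular} if it preserves some finite $G$-stable filtrations of $A$ and $A'$ and induces a constant isomorphism between the graded objects.
\end{defin}

An operator extends to natural maps $F_M:A\otimes M\to A'\otimes M$, for all $M$ with irreducible constituents in $\Pi$. The product of $F:A_1\rightsquigarrow A_1'$ and $F':A_2\rightsquigarrow A_2'$ is the operator $A_1\otimes A_2\rightsquigarrow A_1'\otimes A_2'$ given by
\[
(F*F')_M=(Id\otimes F'_M)\,F_{A_2\otimes M}\ ,
\]
wherever this formula makes sense.

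\begin{lemma}\label{lem:tri}
A product of triangular operators is triangular. Besides, let $F$ be an invertible operator such that $F_\lambda(A_0\otimes V_\lambda)=A_0'\otimes V_\lambda$ for fixed subrepresentations $A_0$ and $A_0'$. Then $F$ is triangular if and only if the operators induced on $A_0$ and $A/A_0$ are.
\end{lemma}

\begin{proof}
Use the tensor product of the filtrations for the first point. For the second one, use the induced filtrations in one direction and concatenate the filtrations in the other.
\end{proof}

Let $B$ be a dg algebra with an action of $G$. We denote by $B\rtimes G$ the dg category of the equivariant modules $B\otimes V_\lambda$. Its morphisms from $\mu$ to $\lambda$ form the complex $\hom_G(V_\mu,B\otimes V_\lambda)$. A dg functor $B\rtimes G\to B'\rtimes G$ which fixes the objects is the same as an operator $\Phi:B\rightsquigarrow B'$ which preserves the unit and the differential, and such that
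\begin{equation}\label{eq:mult}
\Phi\circ\mathrm{mult}=\mathrm{mult}\circ(\Phi*\Phi)\ .
\end{equation}

\subsection{Partitions with long rows}

Let $\n_\PP=V^*\otimes\ov\PP(V)$ be the dg Lie algebra of derivations of positive size of the free algebra $\PP(V)$. The operations of arity $m$ contribute to the size $m-1$.

\begin{prop}\label{prop:deep}
Let $\lambda$ and $\mu$ be partitions with at most $d$ rows such that $|\mu|-|\lambda|\leq\lambda_d$. There is a natural isomorphism
\[
(U(\n_\PP)\rtimes G)(\mu,\lambda)\simeq\AAA(\PP)(\mu,\lambda)\ .
\]
These isomorphisms are compatible with composition.
\end{prop}

\begin{proof}
By Schur--Weyl duality, $\AAA(\PP)(\mu,\lambda)=\hom_G(V_\mu,S_\lambda(\PP(V)))$. The action of derivations gives a map
\[
U(\n_\PP)\otimes V_\lambda\to S_\lambda(\PP(V))\ .
\]
Maps of right modules, evaluated at $V$, commute with derivations. So this map is compatible with composition.

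Filter its source by the Poincar\'e--Birkhoff--Witt filtration, and its target by the number of factors in $N=\ov\PP(V)$. The graded pieces are the natural maps
\[
\Sym^k(V^*\otimes N)\otimes S_\lambda(V)\to \bigoplus_{|\nu|=k}S_{\lambda/\nu}(V)\otimes S_\nu(N)\subset S_\lambda(V\oplus N)\ .
\]
We have to show that they are bijective for $k\leq\lambda_d$. They are maps of polynomial functors of $N$, so we may suppose that $N$ is a finite dimensional vector space. They are surjective because the irreducible $\gl(V\oplus N)$-module $S_\lambda(V\oplus N)$ is generated by $S_\lambda(V)$ under $V^*\otimes N$. The two sides have the same dimension by the Cauchy formula, because $S_\nu(V^*)\otimes S_\lambda(V)\simeq S_{\lambda/\nu}(V)$ when $|\nu|\leq\lambda_d$.
\end{proof}

\subsection{From derivations back to operads}

Reading trees from invariant cochains on derivations is a classical idea; see \cite{Kon}. We need the following version of it.

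\begin{prop}\label{prop:trees}
Suppose that $d\geq 2w+1$ and that the dg Lie algebras $(\n_\PP)_{\leq w}$ and $(\n_\QQ)_{\leq w}$ are linked by a zig-zag of $G$-equivariant quasi-isomorphisms. Then $\PP_{\leq w+1}$ and $\QQ_{\leq w+1}$ are weakly equivalent.
\end{prop}

\begin{proof}
We replace $\PP$ and $\QQ$ by their truncations and, to match the usual signs, the brackets by their opposites. Since $G$ is reductive, quasi-isomorphisms have equivariant $\infty$-inverses. So there is an equivariant twisting morphism $\tau:\Sym^c(s\n_\PP)\to\n_\QQ$ whose linear part is a quasi-isomorphism.

Consider a tree with at most $w+1$ leaves, whose vertices are labelled by $\ov\PP$. Number its edges by distinct elements of $\{1,\ldots,d\}$. Let $I$ be the set of leaves and let $l$ be the root. A vertex $v$ with label $\mu$, output $j$ and inputs $i_1,\ldots,i_k$ gives the element
\[
X_v=e_j^*\otimes\mu(e_{i_1},\ldots,e_{i_k})\in\n_\PP\ .
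\]
Then $\tau(\prod_v sX_v)$ has weight $\ep_I-\ep_l$, so it is an element of $\QQ(I)$. By equivariance under permutation matrices, this defines a map of $\mbs$-modules $t:B\PP\to\QQ$ on the bar construction, which does not depend on the numbering.

Evaluate the Maurer--Cartan equation of $\tau$ on $\prod_v sX_v$. The bracket $[X_v,X_{v'}]$ vanishes unless $v$ and $v'$ are adjacent, and then it is the element attached to the contraction of their common edge. Besides, $\tau$ vanishes on the product over a disconnected set of vertices, since the weight of this product has two negative entries. So the terms $[\tau,\tau]$ are indexed by the cuts of the tree along one inner edge. We obtain exactly the Maurer--Cartan equation of $t$.

Thus $t$ is an $\infty$-morphism of operads. Its first level map is a direct summand of the linear part of $\tau$, so it is a quasi-isomorphism. Hence both maps $\PP\leftarrow\Omega B\PP\to\QQ$ are weak equivalences.
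\end{proof}

\section{An equivariant logarithm}

In this section, we build a retraction of a tensor algebra onto its Lie elements, twisted by an element of $G$.

Let $Y$ be a non zero finite dimensional representation of $G$ whose sizes lie between $1$ and $w$ and are multiples of an integer $r$. Let $B=T(Y)_{\leq w}$, let $B_+$ be its augmentation ideal, and let $L\subset B_+$ be the image of the free Lie algebra.

\begin{prop}\label{prop:log}
There is a regular map $g\mapsto\rho_g$ from $G$ to $\hom(B_+,L)$ such that:
\begin{enumerate}
\item[(a)] $\rho_1$ is the identity on $L$;
\item[(b)] $\rho_{hgh^{-1}}(hu)=h\rho_g(u)$ for $h\in G$;
\item[(c)] $\rho_g(xu-u\,g(x))=[x,\rho_g(u)]$ for $x\in L$;
\item[(d)] $\rho_g$ commutes with the $G$-equivariant derivations of $L$;
\item[(e)] $\rho_{\zeta g}=\rho_g$ if $\zeta$ is an $r$-th root of unity in $\ov\K$.
\end{enumerate}
\end{prop}

Let $\Omega$ be the finite set of weights of $B$.

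\begin{lemma}\label{lem:poly}
There is a polynomial $p(g;t)=\sum_jc_j(g)t^j$, whose coefficients are regular class functions on $G$, such that $\partial_tp(1;1)=1$ and such that
\begin{equation}\label{eq:add}
p(q;q^{\alpha+\beta})=p(q;q^\alpha)+p(q;q^\beta)
\end{equation}
for all diagonal matrices $q$ and all $\alpha,\beta\in\Omega$.
\end{lemma}

\begin{proof}
Let $N\geq2$ be the cardinal of $\Omega+\Omega$. The equations \eqref{eq:add} form a linear system over $\K[q_1^{\pm1},\ldots,q_d^{\pm1}]$ in the unknowns $c_0,\ldots,c_{N-1}$. Over the completion at $q=1$, consider the remainder of the Weierstrass division of $\log t$ by $\prod_{\alpha\in\Omega+\Omega}(t-q^\alpha)$. It takes the value $\log q^\alpha$ at $t=q^\alpha$, so it is a solution. It satisfies $\partial_tp(1;1)=1$.

The completion is flat, so this formal solution is a linear combination of solutions with Laurent polynomial coefficients. One of them satisfies $\partial_tp(1;1)\neq0$. Normalise it and average it over the Weyl group. Its coefficients become symmetric Laurent polynomials, that is, class functions.
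\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
Replace $p(g;t)$ by $p(g^r;t^r)/r$, which has the same properties. Using the coproduct for which $Y$ is primitive, set
\[
\rho_g(u)=\sum_jc_j(g)\ u_{(1)}\,g(u_{(2)})\cdots g^{j-1}(u_{(j)})\ ,\qquad u\in B\ .
\]
The term $j=0$ is given by the counit. We have $\rho_g(1)=p(g;1)=0$. Properties (a), (b), (d) and (e) can be read on this formula.

It remains to prove that $\rho_g$ takes values in $L$ and satisfies (c). By (b) and by density, we may extend the scalars and suppose that $g$ is diagonal and that $1-g$ is invertible on $B_+$. By \eqref{eq:add}, the endomorphism $D=\sum_jc_j(g)g^j$ of $B$ is a derivation. It preserves $Y$, hence $L$.

We extend the scalars to an arbitrary graded commutative algebra, and we call group-like the exponentials of degree zero Lie elements. By induction on the size, every group-like element $a$ can be written $a=b\,g(b)^{-1}$ with $b$ group-like. Then $a\,g(a)\cdots g^{j-1}(a)=b\,g^j(b^{-1})$, so that
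\[
\rho_g(a)=b\,D(b^{-1})\ .
\]
This is a Lie element. If $z$ is group-like, replacing $b$ by $zb$ gives
\[
\rho_g(z\,a\,g(z)^{-1})=z\rho_g(a)z^{-1}+zD(z^{-1})\ .
\]
Subtracting the case $a=1$, we get $\rho_g(z(a-1)g(z)^{-1})=z\rho_g(a-1)z^{-1}$. Now take for $a$ the universal group-like element, with coefficients in $\Sym(L^*)$. The coefficients of $a-1$ span $B_+$. So $\rho_g(B_+)\subset L$, and (c) is the first order term in $z$ of the last identity.
\end{proof}

\section{Rigidity of linear isomorphisms}

In this section, the operads have zero differential. We show that a linear isomorphism is triangular near a generic partition.

\subsection{Statement of the result}

Let $\HH$ and $\HH'$ be reduced graded operads of finite type, and let $\Psi:\AAA(\HH)\to\AAA(\HH')$ be an isomorphism which fixes the objects. Fix $w$ and let $d=10(w+2)$. This value only serves to leave enough unused indices in the proofs.

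Let $W$ and $W'$ be the $\mbs$-modules of indecomposables of $\HH$ and $\HH'$ in arities at most $w+1$. Let $\mathcal M$ be the set of arities where $W$ is not zero; we suppose that it is not empty. Let $r$ be the greatest common divisor of the numbers $m-1$ for $m\in\mathcal M$, and let $\Lambda$ be the lattice of weights whose size is a multiple of $r$.

A property holds for \emph{generic} $\lambda$ if it holds whenever $\lambda_d$ and the gaps $\lambda_i-\lambda_{i+1}$ are large enough and $\lambda$ avoids some hypersurface. By Proposition \ref{prop:deep}, $\Psi$ gives an operator $U(\n_\HH)_{\leq2w}\rightsquigarrow U(\n_{\HH'})_{\leq2w}$ on generic partitions, which satisfies \eqref{eq:mult}. To \emph{rescale} $\Psi$ is to multiply it by $z(\mu)/z(\lambda)$ on the morphisms from $\mu$ to $\lambda$, for some non zero scalars $z(\lambda)$.

\begin{thm}\label{thm:rigid}
Let $\Delta\subset\Lambda$ be finite. For generic $\lambda_0$, one can rescale $\Psi$ so that the operator $\Psi:U(\n_\HH)_{\leq w}\rightsquigarrow U(\n_{\HH'})_{\leq w}$ is triangular on $\lambda_0+\Delta$.
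\end{thm}

We say that a statement holds \emph{near $\lambda_0$} if, for any prescribed finite set $\Delta\subset\Lambda$, it holds on $\lambda_0+\Delta$ for generic $\lambda_0$. Each such statement below uses finitely many instances of the previous ones, at partitions whose differences with $\lambda_0$ do not depend on $\lambda_0$. So we enlarge $\Delta$ without further notice.

\subsection{The commutation relations}

Write $\n=(\n_\HH)_{\leq w}$. Let $Z$ and $Z'$ be the abelianisations of $\n$ and of $(\n_{\HH'})_{\leq w}$. Modulo the squares of the augmentation ideals, $\Psi$ induces an invertible operator $Z\rightsquigarrow Z'$. We regard it as an operator
\[
F:\n\rightsquigarrow Z'\ .
\]

A weight of $\n$ has at most one negative entry, which is then $-1$. We call it \emph{mixed} if it has one and \emph{positive} otherwise. Its \emph{arity} is its size plus one. Suppose that $e_l^*\otimes\mu(\ldots,\nu(\ldots),\ldots)$ has a mixed weight and that the index $q$ does not occur in it. Then this element is, up to sign, the bracket
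\begin{equation}\label{eq:bracket}
\big[\,e_l^*\otimes\mu(\ldots,e_q,\ldots)\,,\ e_q^*\otimes\nu(\ldots)\,\big]\ .
\end{equation}
So the surjection $Z\to V^*\otimes W(V)$ is bijective in mixed weights, and its kernel is polynomial. The same holds for $Z'$. Hence a map of $\mbs$-modules $\ov\HH\to W'$ induces a $G$-map $\n\to Z'$ with values in the complement of $Z'^\pol$.

The \emph{formal bracket} on $\n$ is the bracket computed in the free operad on $\ov\HH$. Let $C\subset\n\otimes\n$ be the space of antisymmetric tensors whose formal bracket vanishes. The elements of $C$ multiply to zero in $U(\n_\HH)$. We apply \eqref{eq:mult} and project onto $\Sym^2Z'$. This gives
\begin{equation}\label{eq:comm}
(F*F)_\lambda(C\otimes V_\lambda)\subset\textstyle\bigwedge^2Z'\otimes V_\lambda\ .
\end{equation}

This condition has non constant solutions. For a $G$-map $f:\n\to Z'$, write $f(l,u)$ for $f(e_l^*\otimes u)$, and define an operator $f^\sharp$ by
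\[
f^\sharp\big((e_l^*\otimes u)\otimes m\big)=\sum_jf(j,u)\otimes E_{jl}m\ .
\]

\begin{lemma}\label{lem:sharp}
Let $f:\n\to Z'$ and $b:\n\to Z'^\pol$ be $G$-maps. The operators $f^\sharp*f^\sharp$ and $b^\sharp*f+f*b^\sharp$ send $C\otimes V_\lambda$ into $\bigwedge^2Z'\otimes V_\lambda$.
\end{lemma}

\begin{proof}
We have to show that some commutators in the smash product $\Sym(Z')\rtimes U(\gl(V))$ vanish on $C$. Let $X=e_l^*\otimes u$ and $Y=e_k^*\otimes v$. We have
\[
E_{il}\cdot f(j,v)=f(j,E_{il}v)-\delta_{ij}f(l,v)\ .
\]
In $[f^\sharp X,f^\sharp Y]$, the terms with a Kronecker symbol cancel those which come from $[E_{il},E_{jk}]$. So
\begin{align*}
[f^\sharp X,f^\sharp Y]&=\sum_{i,j}f(i,u)f(j,E_{il}v)E_{jk}-(X\leftrightarrow Y)\ ,\\
[b^\sharp X,fY]&=\sum_ib(i,u)f(k,E_{il}v)-b(k,u)f(l,v)\ .
\end{align*}
The two sums only depend on the formal grafting of $X$ into $Y$. By Schur--Weyl duality and Frobenius reciprocity, a $G$-map from $V^*\otimes\ov\HH(V)$ to a polynomial representation factors through the contraction of $V^*$ with an input. So $b(k,u)$ only depends on $\partial u/\partial e_k$, and $b(k,u)f(l,v)$ only depends on the formal grafting of $Y$ into $X$. After antisymmetrisation in $X$ and $Y$, both expressions are thus linear functions of the formal bracket.
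\end{proof}

\subsection{First order equations}

Let $A$ be a finite dimensional representation and let $\lambda$ be generic. Taking the coefficient of the highest vector of $V_\lambda$ identifies the highest weight vectors of weight $\lambda+\alpha$ in $A\otimes V_\lambda$ with $A_\alpha$. So an operator $F$ amounts to a family of maps $F(\lambda)_\alpha:A_\alpha\to A'_\alpha$. In these coordinates,
\[
(F*F')(\lambda)=J(\lambda)\,\Xi\,J(\lambda)^{-1}\ ,\qquad \Xi=\bigoplus_{\alpha,\beta}F(\lambda+\beta)_\alpha\otimes F'(\lambda)_\beta\ .
\]
Here $J(\lambda)$ is the fusion matrix. It is natural in the two representations, it is rational in $\lambda$, and
\[
J(x/\hbar)=1+\hbar\,\mathsf j+O(\hbar^2)\ ,\qquad \mathsf j=-\sum_{i<j}\frac{E_{ij}\otimes E_{ji}}{x_i-x_j}\ .
\]
This expansion is due to Etingof and Varchenko. See \cite[Propositions 2.2, 2.3 and 3.2]{ES}, where the factors are written in the opposite order.

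Let us describe $f^\sharp$ in these coordinates. On a highest weight vector, a raising operator acting on $V_\lambda$ can be moved to $\n$. Hence
\begin{equation}\label{eq:affine}
f^\sharp(\lambda)(e_p^*\otimes u)=\lambda_pf(p,u)+\text{terms independent of }\lambda\ .
\end{equation}
Moreover, $f^\sharp$ is the composite of $f$ with minus the split Casimir operator of $V^*\otimes V_\lambda$. So, if $\alpha_l=-1$, then
\begin{equation}\label{eq:content}
f^\sharp(\lambda)_\alpha=y_l\,f_\alpha\ ,\qquad y_l=\lambda_l+d-l\ .
\end{equation}

\begin{defin}[Sectors and solutions]
A \emph{sector} consists of a weight $\gamma$ with an entry $-1$ and of an unordered pair of arities. Its \emph{blocks} are the spaces $\n_\alpha\otimes\n_\beta$ with these arities and with $\alpha+\beta=\gamma$. An index $q$ is \emph{fresh} if $\gamma_q=0$. A block \emph{passes through} $q$ if $\{\alpha_q,\beta_q\}=\{1,-1\}$.

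A \emph{solution at $\lambda$} is a family $\Xi$ of maps $\n_\alpha\otimes\n_\beta\to Z'_\alpha\otimes Z'_\beta$, indexed by the blocks, such that $J(\lambda)\Xi J(\lambda)^{-1}$ sends the part of $C$ in the sector to antisymmetric tensors.
\end{defin}

By \eqref{eq:comm}, the operator $F*F$ gives a solution in each sector. We use two properties of $C$.
\begin{itemize}
\itemt If $\gamma$ has two negative entries, every antisymmetric tensor of the sector lies in $C$, since no formal bracket has this weight.
\itemt If $\gamma$ has one negative entry and $q$ is fresh, every antisymmetric tensor of the sector can be \emph{corrected through $q$} into an element of $C$, by adding tensors from blocks which pass through $q$. This follows from \eqref{eq:bracket}.
\end{itemize}
Set
\[
R=\sum_{i\neq j}\frac{E_{ij}\otimes E_{ji}}{x_i-x_j}\ .
\]

\begin{lemma}[Key lemma]\label{lem:key}
Fix a sector and a vector space $\mathcal V$ of families $\Xi$. For generic $\lambda$, the space of solutions in $\mathcal V$ has the same dimension as a subspace of $\mathcal V\otimes\K(x)$, whose elements $\sigma$ are called symbols and have the following properties.
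\begin{enumerate}
\item[(i)] The map $\sigma$ commutes with the flip.
\item[(ii)] For $c\in C$, the tensor $(R\sigma-\sigma R)c$ vanishes in every block where $c$ vanishes. It also vanishes in a block if all the elements of $\mathcal V$ vanish on this block and on its flip.
\end{enumerate}
The same holds with any quotient of $Z'$ in place of $Z'$.
\end{lemma}

\begin{proof}
The solutions are defined by a linear system whose coefficients are rational in $\lambda$. So their generic dimension is the dimension over $\K(x)((\hbar))$ for $\lambda=x/\hbar$. This is also the dimension of the space of constant terms of the solutions $\sigma+\hbar\sigma_1+\cdots$ in power series. We call these constant terms the symbols.

Let $\pi$ be the sum of the identity and the flip. The equation of order zero is $\pi\sigma c=0$. The space $C$ surjects onto the antisymmetric tensors of any pair of opposite blocks, and no block is its own flip. This gives (i).

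The equation of order one is $\pi\sigma_1c+\pi(\mathsf j\sigma-\sigma\mathsf j)c=0$. On antisymmetric tensors, we have $\pi\mathsf j=-R$. So $(R\sigma-\sigma R)c=\pi\sigma_1c$, which gives (ii).
\end{proof}

The term $E_{ij}\otimes E_{ji}$ of $R$ moves the block $(\alpha,\beta)$ to $(\alpha+\ep_i-\ep_j,\beta-\ep_i+\ep_j)$. So the two halves of $X\wedge Y=X\otimes Y-Y\otimes X$ can only reach a common block if $\sum|\alpha_i-\beta_i|\leq4$. Below, this inequality only holds for the blocks called $T_A$ when both arities are $2$. We check that case when it occurs.

\subsection{Regular weights}

A weight is \emph{regular} if it has the form $\ep_I-\ep_l$ with $l\notin I$ and $\#I\in\mathcal M$. In such a weight, $\n$ is $\HH(I)$ and $Z'$ is $W'(I)$. The regular weights generate $\Lambda$. Two weights are \emph{disjoint} if their supports are.

\begin{lemma}\label{lem:regular}
Near $\lambda_0$, there are a map $f:\n\to Z'$, induced by an isomorphism $W\simeq W'$, and non zero scalars $c_\alpha(\lambda)$ such that $F(\lambda)_\alpha=c_\alpha(\lambda)f_\alpha$ for all regular $\alpha$. If $\alpha$ and $\beta$ are regular and disjoint, the product $c_\alpha(\lambda+\beta)c_\beta(\lambda)$ only depends on $\lambda$ and on the sector of $(\alpha,\beta)$.
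\end{lemma}

\begin{proof}
Consider the sector of two disjoint regular weights, of arities $m$ and $m'$. We have $\gamma=\ep_I-\ep_l-\ep_{l'}$, and all the blocks consist of disjoint regular weights. On a block, a non zero term of $R$ exchanges either $l$ and $l'$, or two elements of $I$ lying in different factors. By Lemma \ref{lem:key}, a symbol commutes with these exchanges, and they generate all the relabellings. So a symbol comes from one $\mbs_m\times\mbs_{m'}$-equivariant map
\[
\phi:\HH(m)\otimes\HH(m')\to W'(m)\otimes W'(m')\ ,
\]
compatibly with the flip. Conversely, any such map induces a $G\times G$-map, which commutes with $J$ and so is a solution. By dimension, these are all the solutions.

Thus $F(\lambda+\beta)_\alpha\otimes F(\lambda)_\beta$ equals $\phi$, or its flip, on every block. The two factors are not zero. So they are equivariant, and up to scalars they only depend on their arity within the sector. In particular $F(\lambda+\beta)_\alpha$ is proportional to $F(\lambda)_\alpha$. Any two regular weights of the same arity are disjoint from a third one, and the regular weights generate $\Lambda$. So the line spanned by $F(\lambda)_\alpha$ only depends on the arity of $\alpha$. This defines $f$, and the last assertion follows.
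\end{proof}

\begin{rmk}
The spaces $\mathcal V$ used below may depend on $f$, which depends on $\lambda_0$. This does not affect genericity. Indeed, any two possible maps $f$ differ by a $G$-automorphism of $Z'$, which identifies the corresponding linear systems.
\end{rmk}

\begin{nota}
Consider a sector with $\gamma=\ep_I-\ep_l$ and $l\notin I$. Up to the flip, its blocks are
\[
T_A=(\ep_B,\ \ep_A-\ep_l)\ ,\qquad D_{A,p}=(\ep_B+\ep_p-\ep_l,\ \ep_A-\ep_p)\ ,
\]
where $I=A\sqcup B$ and $p\notin A\cup\{l\}$. For $X$ of weight $\ep_B+\ep_p-\ep_l$, for $v\in\HH(A)$ and for a fresh index $q\neq p$, the tensor
\[
\kappa_{A,p,q}=X\wedge(e_p^*\otimes v)-E_{qp}X\wedge(e_q^*\otimes v)
\]
lies in $C$.
\end{nota}

\begin{lemma}\label{lem:image}
In such a sector, a symbol which vanishes on all the blocks $D_{A,p}$ sends each block $T_A$ to tensors whose first factor is polynomial.
\end{lemma}

\begin{proof}
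Let $X\otimes Y\in T_A$. Let $i\notin A\cup\{l\}$, let $a\in A$ and let $j$ be fresh. Correct $X\wedge Y$ through a fresh index different from $i$ and $j$. Apply Lemma \ref{lem:key} in the block $D_{A,i}$ and in the flip of $D_{B\cup\{a\},j}$. The half $Y\otimes X$ reaches neither of them. We find that $E_{il}\otimes E_{li}$ and $E_{aj}\otimes E_{ja}$ kill $\sigma(X\otimes Y)$.

The maps $E_{li}$ and $E_{ja}$ are injective in the weight $\ep_A-\ep_l$, and $E_{al}=[E_{aj},E_{jl}]$. So the first factors of $\sigma(X\otimes Y)$ are killed by $E_{il}$ for all $i\neq l$. In an irreducible representation, such a vector has the smallest possible $l$-th entry among all weights. Here this entry is $0$, so the representation is polynomial.
\end{proof}

\begin{lemma}\label{lem:through}
Let $m\in\mathcal M$ and consider such a sector with arities $(m,m)$. For $p$ fresh, let $s_p=c_\alpha(\lambda+\beta)c_\beta(\lambda)$, where $(\alpha,\beta)=D_{A,p}$. Near $\lambda_0$, the scalar $s_p$ does not depend on $p$.
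\end{lemma}

\begin{proof}
We use the target $Z'/Z'^\pol$. Let $\mathcal V$ consist of the families which are multiples of $f\otimes f$ on each block passing through a fresh index. Fix $A$ and two fresh indices $q,q'$. We claim that a symbol $\sigma$ which vanishes on $D_{A,q}$ and $D_{A,q'}$ is zero.

Since $\sigma\kappa_{A,q,q'}=0$, the tensor $\sigma R\kappa_{A,q,q'}$ vanishes on all the other blocks. For a third fresh index $p$, the component of $R\kappa_{A,q,q'}$ in $D_{A,p}$ is a relabelling of $X\otimes(e_q^*\otimes v)$, multiplied by the non zero scalar
\[
\frac1{x_p-x_{q'}}-\frac1{x_p-x_q}\ .
\]
So $\sigma$ vanishes on $D_{A,p}$. Similarly, it vanishes on $D_{A',q}$ and $D_{A',q'}$ if $A'$ is obtained by exchanging one element of $A$ with one element of $B$. By iteration, it vanishes on all the blocks passing through a fresh index.

Now take any splitting $I=A\sqcup B$ and let $b\in B$. The equation of $\kappa_{A,b,q}$ in the block $D_{A,q'}$ says that $E_{q'b}\otimes E_{bq'}$ kills $\sigma(D_{A,b})$. This map is injective in these weights, so $\sigma$ vanishes on $D_{A,b}$. The claim then follows from Lemma \ref{lem:image}.

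So the space of solutions has dimension at most $2$. By Lemma \ref{lem:sharp} and \eqref{eq:content}, it is spanned by the solutions given by $f*f$ and $f^\sharp*f^\sharp$. Hence $s_p$ is an affine function of $y_p$. The same argument for $\Psi^{-1}$ shows that $s_p^{-1}$ is also an affine function of $y_p$. Since $y_p$ takes at least three values, both functions are constant.
\end{proof}

\begin{lemma}\label{lem:gauge}
One can rescale $\Psi$, and multiply $f$ by a scalar in each arity, so that $c_\alpha(\lambda)=1$ near $\lambda_0$ for all regular $\alpha$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group with one generator $g_\alpha$ for each regular weight, and with the relations $g_\alpha g_\beta=g_{\alpha'}g_{\beta'}$ which correspond to the equalities of Lemmas \ref{lem:regular} and \ref{lem:through}. It acts on $\lambda_0+\Lambda$ by translations, and near $\lambda_0$ the scalars $c_\alpha(\lambda)$ form a cocycle for this action. Let us compute $\Gamma$.

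Let $\alpha$ be regular with $\alpha_j=1$ and $\alpha_i=0$, and let $\alpha'=\alpha+\ep_i-\ep_j$. Take a regular weight $\beta$ disjoint from $\alpha$ with $\beta_i=1$, and let $\beta'=\beta-\ep_i+\ep_j$. The relations of Lemma \ref{lem:regular} give
\[
g_\alpha^{-1}g_{\alpha'}=g_\beta g_{\beta'}^{-1}\ .
\]
One weight $\beta$ may serve for any two given $\alpha$, and conversely. So this element $t_{ij}$ depends neither on $\alpha$ nor on $\beta$. The pair $(\beta',\beta)$ is of the same kind as $(\alpha,\alpha')$, so we also have $t_{ij}=g_{\alpha'}g_\alpha^{-1}$. Thus $t_{ij}$ commutes with $g_\alpha$. It also commutes with the generators whose support avoids $i$ and $j$, since generators with disjoint supports commute. Moreover, $t_{ji}=t_{ij}^{-1}$ and $t_{ij}t_{jk}=t_{ik}$.

The same construction with $\alpha_i=-1$ and $\alpha_j=0$ gives elements $u_{ij}$ with the analogous properties. The relations of Lemma \ref{lem:through} say that $t_{ij}=u_{ij}$. So $g_\alpha$ commutes with $t_{ij}$ whenever $\alpha_i=0$. Writing $t_{ij}=t_{ki}^{-1}t_{kj}$ with $\alpha_k=0$, we see that all the $t_{ij}$ are central.

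Hence $\Gamma$ is abelian, and it is generated by the $d-1$ elements $t_{id}$ and by one $g_\alpha$ in each arity. Recording the total weight and the number of generators of each arity maps it onto
\[
\Big\{(\alpha,k)\in\Z^d\times\Z^{\mathcal M}\ :\ |\alpha|=\sum k_m(m-1)\Big\}\ .
\]
This lattice has rank $d-1+\#\mathcal M$, so the map is an isomorphism.

The stabiliser of $\lambda_0$ is thus the direct summand of $\Z^{\mathcal M}$ defined by $\sum k_m(m-1)=0$. The cocycle restricts to a character of this stabiliser. We extend this character to $\Z^{\mathcal M}$ and absorb it in $f$. The cocycle is then trivial on the stabiliser, so it has the form $z(\lambda+\alpha)/z(\lambda)$.
\end{proof}

From now on, $\Psi$ and $f$ are normalised in this way.

\subsection{The other weights}

The \emph{defect} of a weight $\alpha$ is $\sum_i\max(\alpha_i-1,0)$. We already know that $F=f$ in the mixed weights of defect zero, since both vanish when the arity is not in $\mathcal M$.

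\begin{lemma}\label{lem:defect}
Consider the sector of $(\alpha,\beta)$, where $\alpha$ has defect $k>0$ and $\beta$ is regular and disjoint from $\alpha$. Call a block \emph{extremal} if one of its weights has defect $k$, and the other one is mixed, has defect zero and is disjoint from the first. For generic $\lambda$, a solution which vanishes outside the extremal blocks is zero.
\end{lemma}

\begin{proof}
Let $\sigma$ be a symbol. Let $X\otimes Y$ lie in an extremal block $(\alpha',\beta')$, with $\alpha'_i\geq2$ and $\beta'_a=1$. If necessary, correct $X\wedge Y$ through a fresh index; the correction lies in blocks which are not extremal. The block $(\alpha'+\ep_a-\ep_i,\beta'-\ep_a+\ep_i)$ is not extremal either. Lemma \ref{lem:key} in this block gives $(E_{ai}\otimes E_{ia})\sigma(X\otimes Y)=0$. This map is injective, so $\sigma=0$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Near $\lambda_0$, we have $F(\lambda)_\alpha=f_\alpha$ for all mixed weights $\alpha$.
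\end{lemma}

\begin{proof}
We use induction on the defect $k>0$ of $\alpha$. Choose a regular weight $\beta$ disjoint from $\alpha$. In their sector, all the weights are mixed and have defect at most $k$, and a block which contains a weight of defect $k$ is extremal. So the solution given by $F*F-f*f$ vanishes outside the extremal blocks. By Lemma \ref{lem:defect}, it is zero. In particular $(F(\lambda+\beta)_\alpha-f_\alpha)\otimes f_\beta=0$, and $f_\beta\neq0$.
\end{proof}

\begin{lemma}\label{lem:positive}
There are $G$-maps $a,b:\n\to Z'^\pol$ such that $F=f+a+b^\sharp$ near $\lambda_0$.
\end{lemma}

\begin{proof}
We first treat the positive weights of defect zero. Consider a sector with $\gamma=\ep_I-\ep_l$, one of whose arities lies in $\mathcal M$. Let $\mathcal V$ consist of the families which vanish on the blocks $D_{A,p}$ and on their flips, and which have the form $N\otimes f$ on each $T_A$ and $f\otimes N'$ on its flip. By Lemma \ref{lem:mixed}, $F*F-f*f$ gives a solution in $\mathcal V$.

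Let $\sigma$ be a symbol and let $\#A\in\mathcal M$. Write $\sigma=N\otimes f$ on $T_A$. By Lemma \ref{lem:image}, $N$ takes values in $Z'^\pol$. For $u$ of weight $\ep_B+\ep_p$, set $N_p(u)=N(e_p^*\otimes u)$. Fix two fresh indices $q$ and $q'$.

\emph{The map $N$ is determined by $N_q$ and $N_{q'}$.} Suppose that these two maps vanish. For $X=e_l^*\otimes u$, the equation of $\kappa_{A,p,q}$ in the block $T_A$ reads
\[
\frac{N_l(E_{lp}u)-N_p(u)}{x_l-x_p}=\frac{N_l(E_{lp}u)-N_q(E_{qp}u)}{x_l-x_q}\ .
\]
The case $p=q'$ gives $N_l=0$. It follows that $N_p=0$ for all $p\notin A$. For $i\in A$, the equation of $\kappa_{B\cup\{i\},q,q'}$ in the block $T_A$ gives
\[
\Big(\frac1{x_q-x_i}-\frac1{x_{q'}-x_i}\Big)N_i=0\ .
\]
So $N=0$.

\emph{The maps $N_q$ commute with relabellings.} Let $X=e_q^*\otimes u$ and let $X\otimes Y\in T_A$. Then $X\wedge Y$ lies in $C$. Let $A'$ be obtained by exchanging $i\in A$ with $j\in B$. The equation in the block $T_{A'}$ gives $E_{ij}N(X)=N(E_{ij}X)$. When both arities are $2$, the half $Y\otimes X$ could also contribute, through a map $E_{kl}$ with $k\in A$. But this map kills both $X$ and the polynomial vector $N(X)$. These exchanges generate all the bijections between the subsets $B$ of a given cardinal.

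Let $m=\#B+1$. By Schur--Weyl duality, the family of the maps $N_q$ is thus the same as a $G$-map from the arity $m$ part of $\n$ to $Z'^\pol$. The same holds for $q'$. So the dimension of the space of solutions is at most that of the space of pairs $(a,b)$ of such $G$-maps, in the one or two arities $m$ involved.

Conversely, by Lemma \ref{lem:sharp}, each pair gives a solution
\[
(a+b^\sharp)*f+f*(a+b^\sharp)\ .
\]
By \eqref{eq:affine} at the indices $q$ and $q'$, for generic $\lambda$ the single map $(a+b^\sharp)(\lambda)_{\ep_B}$ determines $(a,b)$ in arity $m$. So these are all the solutions.

Therefore $F-f=a+b^\sharp$ in the weights $\ep_B$ of the sector, both at $\lambda$ and at $\lambda+\ep_A-\ep_l$, with the same pair $(a,b)$. The sectors overlap and the regular weights generate $\Lambda$. So this pair depends neither on $B$ nor on $\lambda$.

Finally, let $F_0=f+a+b^\sharp$. The product $(a+b^\sharp)*(a+b^\sharp)$ vanishes in every sector, since its target is polynomial. So $F_0*F_0$ gives a solution in every sector. We know that $F=F_0$ in the mixed weights and in the positive weights of defect zero. Let $\alpha$ be positive of defect $k>0$, and let $\beta$ be regular and disjoint from it. By induction on $k$, the solution given by $F*F-F_0*F_0$ in their sector vanishes outside the extremal blocks. Lemma \ref{lem:defect} shows that $F=F_0$ in the weight $\alpha$.
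\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

\begin{proof}
For a matrix $\xi\in\gl(V)$, set $S(\xi)(e_l^*\otimes u)=\sum_j\xi_{lj}\,b(j,u)$. This construction is equivariant. By Lemma \ref{lem:positive} and \eqref{eq:affine}, $F(\lambda)$ is an affine function of $\lambda$ near $\lambda_0$, with linear part $S(\mathrm{diag}\,\lambda)$.

The map $F(\lambda)$ kills $[\n,\n]$. So $S(\xi)$ does too, first for diagonal $\xi$ and then, by equivariance and density, for all $\xi$. Hence $b^\sharp$ and $f+a$ both factor through $Z$.

The same lemmas apply to $\Psi^{-1}$, with the inverse normalisation. They show that the inverse of $F:Z\rightsquigarrow Z'$ is the sum of a constant operator and of some $b'^\sharp$, with linear part $S'$. The quadratic term of the identity $F^{-1}(\lambda)F(\lambda)=Id$ gives
\[
S'(\xi)S(\xi)=0
\]
for diagonal $\xi$, and hence for all $\xi$. When $\xi$ is invertible, the image of $S(\xi)$ is the image $Z_1$ of $b$. So $b'^\sharp$ vanishes on $Z_1$, and $F^{-1}$ is constant on $Z_1$. Moreover, $F$ is constant modulo $Z_1$. Thus $F:Z\rightsquigarrow Z'$ is triangular.

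Now filter the enveloping algebras by the powers of their augmentation ideals. The graded pieces are quotients of the tensor powers of $Z$ and $Z'$. By \eqref{eq:mult}, $\Psi$ acts on them by $F*\cdots*F$. We conclude by Lemma \ref{lem:tri}.
\end{proof}

\section{Reconstruction of operads}

In this last section, we prove the two theorems of the introduction.

\subsection{Statement of the result}

By Remark \ref{rmk:conditions}, the first one is a consequence of the following statement.

\begin{thm}\label{thm:main}
Let $\PP$ and $\QQ$ be linearly equivalent reduced dg operads of finite type. Then $\PP_{\leq n}$ and $\QQ_{\leq n}$ are weakly equivalent for every $n$. If $\K$ is algebraically closed, or if $H\PP$ is finitely generated, then $\PP$ and $\QQ$ are weakly equivalent.
\end{thm}

Let $\Psi:\AAA(H\PP)\to\AAA(H\QQ)$ be the induced isomorphism. The morphisms to the partition $(1)$ show that $H\PP$ and $H\QQ$ are isomorphic $\mbs$-modules. Fix $w$. We may suppose that $H\ov\PP$ is not zero in arities at most $w+1$, since otherwise both truncations are trivial. We take $d$, $r$ and $\Lambda$ as in the previous section.

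\subsection{Comparison of minimal models}

Since $G$ is reductive, an induction on the size gives an equivariant map from a quasi-free dg Lie algebra $(\mathrm{Lie}(Y),\delta)$ to $\n_\PP$, with $\delta$ decomposable, which is a quasi-isomorphism in sizes at most $w$. We can take $Y$ finite dimensional, with sizes at most $w$ and divisible by $r$. Let $B=T(Y)_{\leq w}$ and $L=\mathrm{Lie}(Y)_{\leq w}$. The map $B\to U(\n_\PP)_{\leq w}$ is a quasi-isomorphism. We define $Y'$, $\delta'$, $B'$ and $L'$ in the same way for $\QQ$.

Let $\rho$ be given by Proposition \ref{prop:log}. For a partition $\lambda_0$, we replace it by
\[
\frac{\mathrm{tr}(g\,|\,V_{\lambda_0})}{\dim V_{\lambda_0}}\ \rho_g\ .
\]
Properties (a) to (d) still hold. As functions of $g$, the entries of the new map $\rho$ are matrix coefficients of representations $V_\lambda$ with $\lambda\in\Pi_0=\lambda_0+\Delta_0$. Here the finite set $\Delta_0$ does not depend on $\lambda_0$, and it lies in $\Lambda$ by (e).

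Let $\ell=w+\max_{\lambda\in\Pi_0}|\lambda|$. Let $\Pi$ be the set of weights of size at most $\ell$ obtained from $\Pi_0$ by adding weights of $Y$ and $Y'$. The finite set $\Pi-\lambda_0\subset\Lambda$ does not depend on $\lambda_0$ either. So we can now choose $\lambda_0$ such that Proposition \ref{prop:deep} and Theorem \ref{thm:rigid} apply on $\Pi$. In what follows, an operator on a representation of size $k$ is only considered at the $\lambda\in\Pi$ such that $|\lambda|+k\leq\ell$.

\begin{lemma}\label{lem:unip}
There are a $G$-isomorphism $Y\simeq Y'$, a $G$-stable grading of $Y$ called the height, and a dg functor
\[
\Phi:((B,\delta)\rtimes G)_{|\Pi}\to((B,\delta')\rtimes G)_{|\Pi}
\]
which fixes the objects and such that $\Phi-Id$ strictly raises the height.
\end{lemma}

\begin{proof}
By the definition of $\Pi$, the category $(T(Y)\rtimes G)_{|\Pi}$ is free on a directed quiver and has a decomposable differential. So it is cofibrant among the dg categories with set of objects $\Pi$. We transport its map to $\AAA(\PP)_{|\Pi}$ along the linear equivalence, up to homotopy, and we kill the morphisms of size greater than $w$. By Proposition \ref{prop:deep}, the resulting quotient of $\AAA(\QQ)_{|\Pi}$ receives a quasi-isomorphism from $(B'\rtimes G)_{|\Pi}$. Lifting once more, we get a multiplicative operator $\Phi:B\rightsquigarrow B'$ which induces $\Psi$ on homology. By Theorem \ref{thm:rigid}, we can rescale it so that $H\Phi$ is triangular.

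The products $\Phi*\cdots*\Phi$ define an operator between the bar constructions of $B$ and $B'$, in sizes at most $w$. It commutes with the differentials and preserves the filtration by the length. On the first page of the spectral sequence, it is given by the products of $H\Phi$, which are triangular. The differentials of the spectral sequence are constant operators. So, by Lemma \ref{lem:tri}, the induced operator on the homology of the bar constructions is triangular. Up to suspension, this operator is the linear part $Y\rightsquigarrow Y'$ of $\Phi$.

We split the filtrations equivariantly, and we identify $Y$ with $Y'$ by means of the constant graded isomorphism. We get a decomposition $Y=Y^0\oplus\cdots\oplus Y^s$ such that the linear part of $\Phi-Id$ strictly raises the upper index. Give $Y^i$ the height $s+1+i$. Then any decomposable word is higher than any generator, which concludes the proof.
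\end{proof}

Let $\mathfrak g$ be the graded Lie algebra of derivations of the graded category $(B\rtimes G)_{|\Pi}$. Let $\mathfrak h\subset\mathfrak g$ be the Lie algebra of $G$-equivariant derivations of $L$. Both have a finite filtration, where $F^n$ consists of the derivations which raise the height by at least $n$.

\begin{lemma}\label{lem:retract}
There is a filtered retraction $\rho:\mathfrak g\to\mathfrak h$ such that $\rho[\theta,\eta]=[\rho\theta,\eta]$ for all $\theta\in\mathfrak g$ and $\eta\in\mathfrak h$.
\end{lemma}

\begin{proof}
Let $\theta\in\mathfrak g$ and $u\in B_+$. The group algebra of $G(\K)$ surjects onto any finite product of the algebras $\mathrm{End}(V_\lambda)$. So the maps $\theta(u\otimes-):V_\lambda\to B\otimes V_\lambda$ are represented by an element $\theta(u)=\sum u_i\otimes g_i$ of the smash product $B\rtimes\K[G(\K)]$. The element
\[
\rho(\theta(u))=\sum\rho_{g_i}(u_i)\in L
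\]
only depends on these maps for $\lambda\in\Pi_0$. By (b), it depends equivariantly on $u$. Let $\rho\theta$ be the derivation of $L$ given by this formula on $Y$. By (a), we get a retraction. It is filtered by (d), applied to the derivation which multiplies by the height.

On $\Pi_0$, the element $\theta(uu')$ is represented by $\theta(u)u'+u\theta(u')$, computed in the smash product. Property (c) says that $\rho$ commutes with the adjoint action of $L$ on this smash product. So $\rho(\theta(x))=(\rho\theta)(x)$ for every Lie element $x$. Hence, for $y\in Y$,
\[
\rho\big(\theta(\eta y)-\eta\,\theta(y)\big)=(\rho\theta)(\eta y)-\eta\big((\rho\theta)(y)\big)\ ,
\]
where we used (d) for the second term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We first treat the truncations, by the argument of \cite[Section 1]{CPRW}. By Lemma \ref{lem:unip}, $\theta=\log\Phi$ lies in $F^1\mathfrak g$ and $\delta'=e^{\ad\,\theta}\delta$. Suppose that $\delta'-\delta\in F^n\mathfrak h$. Then
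\[
[\theta,\delta]=\frac{\ad\,\theta}{e^{\ad\,\theta}-1}(\delta'-\delta)\equiv\delta'-\delta\mod F^{n+1}\mathfrak g\ .
\]
By Lemma \ref{lem:retract}, $[\rho\theta,\delta]\equiv\delta'-\delta$ modulo $F^{n+1}\mathfrak h$. So $e^{\ad\,\rho\theta}\delta$ agrees with $\delta'$ modulo $F^{n+1}\mathfrak h$, and it is still conjugate to $\delta'$ under $\exp(F^1\mathfrak g)$. After finitely many steps, we obtain a $G$-equivariant isomorphism $(L,\delta)\simeq(L',\delta')$. By Proposition \ref{prop:trees}, the operads $\PP_{\leq w+1}$ and $\QQ_{\leq w+1}$ are weakly equivalent.

We now pass to the limit. Let $\mathscr M$ and $\mathscr N$ be the minimal models of $\PP$ and $\QQ$, in the sense of \cite{Mar}. They are finite dimensional in each arity. Let $I_n$ be the variety of isomorphisms from $\mathscr M_{\leq n}$ to $\mathscr N_{\leq n}$. By the first part and by the uniqueness of minimal models, it has a $\K$-point. It is a torsor under the linear algebraic group $\mathrm{Aut}(\mathscr M_{\leq n})$.

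The images in $I_n$ of the $I_{n'}$, for $n'\geq n$, form a decreasing sequence of cosets of closed subgroups. So they stabilise to a coset $J_n$, which has a $\K$-point. The maps $J_{n+1}\to J_n$ are surjective. If $\K$ is algebraically closed, we can choose a compatible sequence of points, that is, an isomorphism $\mathscr M\simeq\mathscr N$.

Suppose instead that $H\PP$ is generated in arities at most $n_0$, and let $n\geq n_0$. An automorphism of $\mathscr M_{\leq n+1}$ which is trivial in arities at most $n$ is trivial on the decomposable elements and on the homology. By the long exact sequence relating these to the generators, it is unipotent. So the fibres of $J_{n+1}\to J_n$ over $\K$-points are torsors under unipotent groups. In characteristic zero, such torsors have $\K$-points. We get again a compatible sequence.
\end{proof}

\subsection{Formality}

\begin{cor}
Over any field of characteristic zero, a reduced dg operad $\PP$ of finite type is formal if and only if its PROP is formal as a dg category.
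\end{cor}

\begin{proof}
If $\PP$ is formal, then so is its PROP. Conversely, suppose that the PROP of $\PP$ is quasi-equivalent to its homology, which is the PROP of $H\PP$. Composing with an autoequivalence of the latter, we may suppose that this equivalence induces the identity on homology. By Remark \ref{rmk:conditions}, $\PP$ and $H\PP$ are then linearly equivalent. By Theorem \ref{thm:main}, the operad $\PP\otimes\ov\K$ is formal. Finally, for operads whose homology is of finite type, formality descends along extensions of fields of characteristic zero \cite[Theorem 6.2.1]{GNPR}.
\end{proof}

\end{document}
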